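\documentclass{amsart}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\newcommand{\nbhd}{\mathcal N}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Genera of knots in twist families and an optimal characterization of braid axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{K_n\}$ be the knots obtained by twisting a knot $K$ along an unknot $c$. Baker and Motegi showed that $c$ is a braid axis of $K$ exactly when infinitely many of the $K_n$, and infinitely many of their mirrors, are tight fibered. We prove that two of each suffice, and that two is optimal. For winding number at least two, fiberedness can be dropped as well: the knots need only be strongly quasipositive, or satisfy $\tau=g$. We also replace their asymptotic comparison of the Seifert genus and the slice genus by an inequality valid for every $n$ but one, and show that the Seifert genera of the $K_n$ already decide whether $c$ is a braid axis.
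\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$, let $g(K)$ be the Seifert genus, $g_4(K)$ the smooth slice genus and $\tau(K)$ the Ozsv\'ath--Szab\'o invariant, so that $|\tau|\le g_4\le g$ \cite{OS4}. We call $K$ \emph{$\tau$--positive} if $\tau(K)=g(K)$, and \emph{$\tau$--negative} if its mirror $\overline K$ is $\tau$--positive. Only the unknot is both. Strongly quasipositive knots are $\tau$--positive \cite{Liv}. A fibered knot is $\tau$--positive if and only if it is \emph{tight}, meaning that its open book supports the standard contact structure \cite{Hed}.

Let $c$ be an unknot in the complement of $K$, and let $K_n$ be the image of $K$ under $(-1/n)$--surgery on $c$. The \emph{twist family} $\{K_n\}$ has a \emph{winding number} $\omega=|lk(K,c)|$ and a \emph{wrapping number} $\eta$, the least number of points in which $K$ meets a disk spanning $c$. It is \emph{coherent} if $\omega=\eta$. For $\eta\geq 2$, Baker and Motegi \cite[Theorems 1.2, 1.7 and 1.8]{BM} proved the following.
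\begin{enumerate}
\item[(A)] If $\omega>0$, and $g(K_n)-g_4(K_n)$ is bounded on an infinite set of $n$ or $g(K_n)/g_4(K_n)\to1$, then the family is coherent.
\item[(B)] If infinitely many $K_n$ are tight fibered, then the family is coherent and $K_n$ is tight fibered for all large $n$.
\item[(C)] The circle $c$ is a braid axis of $K$ if and only if $K_n$ and $\overline{K_{-n}}$ are tight fibered for all large $n$.
\end{enumerate}
Each of these needs infinitely many members of the family. The stabilization theorems for the genus \cite{BT} and, more recently, for knot Floer homology and $\tau$ \cite{Az} are also asymptotic. This paper is about what can be read from finitely many members.

\subsection{Braid axes}

\begin{theorem}\label{thm:tight}
Suppose that $c$ is not split from $K$. Then $c$ is a braid axis of $K$ if and only if $K_n$ is tight fibered for at least two integers $n$, and $\overline{K_m}$ is tight fibered for at least two integers $m$.
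\end{theorem}

Nothing is assumed about the positions of these integers, and the two pairs may overlap. In particular, two positive and two negative L-space knots in the family force $c$ to be a braid axis; compare \cite[Corollary 6.6]{BM}.

The proof of (C) rests on a rigidity theorem for concordances between tight fibered knots. Our argument is different, and it applies to knots that are not fibered.

\begin{theorem}\label{thm:tau}
Suppose that $c$ is not split from $K$. The following are equivalent.
\begin{enumerate}
\item $c$ is a braid axis of $K$.
\item There are integers $m<m'\le n<n'$ such that $K_m,K_{m'}$ are $\tau$--negative and $K_n,K_{n'}$ are $\tau$--positive.
\item $\omega\ge2$, and $K_n$ is $\tau$--positive for at least two integers $n$ and $\tau$--negative for at least two integers $n$.
\end{enumerate}
\end{theorem}

One step in the proof is a finite version of (B) for coherent families.

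\begin{theorem}\label{thm:propagate}
Let $\{K_n\}$ be coherent with $\omega>0$, and suppose that $K_n$ and $K_{n'}$ are $\tau$--positive, where $n<n'$. Then $K_k$ is $\tau$--positive for every $k\ge n'$. If $K_{n'}$ is also fibered, then $K_k$ is tight fibered for every $k\ge n'$.
\end{theorem}

\subsection{Seifert genera and slice genera}

Assume $\omega>0$. Let $E$ be the exterior of $K\cup c$, let $D\subset E$ be a punctured disk spanning $c$, and let $x$ be the Thurston norm of $E$. Write
\[\mu=\omega(\omega-1)/2,\qquad x([D])=\omega-1+2d.\]
Then $d$ is a non-negative integer, and $d=0$ exactly when the family is coherent \cite[proof of Theorem 1.2]{BM}. By Baker and Taylor \cite[Theorem 5.3]{BT} there are constants $G_\pm$ with
\begin{equation}\label{eq:BT}
g(K_n)=G_\pm\pm n(\mu+\omega d)\qquad\text{for }\pm n\gg0 .
\end{equation}

\begin{theorem}\label{thm:genus}
Suppose that $\omega>0$.
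\begin{enumerate}
\item For each sign, $g(K_n)\ge G_\pm\pm n(\mu+\omega d)$ for all integers $n$ except at most one.
\item There is an integer $n_*$ such that for all $m,n\ne n_*$,
\[g(K_n)-g_4(K_n)\ \ge\ |n-m|\,\omega d-g(K_m)-g_4(K_m)-\tfrac12(\eta+\omega).\]
\item $G_++G_-\ge1-\omega$. The circle $c$ is a braid axis of $K$ if and only if $d=0$ and $G_++G_-=1-\omega$.
\end{enumerate}
\end{theorem}

Part (2) is an effective form of (A). For instance, if $0<\omega<\eta$ and $m,n\neq n_*$, then
\begin{equation}\label{eq:window}
g(K_n)-g_4(K_n)\le C\quad\Longrightarrow\quad |n-m|\le\bigl(C+2g(K_m)+\eta\bigr)/\omega .
\end{equation}
The single exception recalls Gabai's theorem that, when $\omega=0$, the genus is constant apart from one value of $n$ \cite[Corollary 2.4]{Ga2}. Braid axes are known to be detected by the link Floer homology of $K\cup c$ \cite{Mar}. Parts (1) and (3) detect them from genera alone.

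\begin{corollary}
Suppose that $\omega>0$. Then $c$ is a braid axis of $K$ if and only if $g(K_n)+g(K_{-n})\le(n\omega-1)(\omega-1)$ for three positive integers $n$.
\end{corollary}

\begin{proof}
For one of the three integers, Theorem~\ref{thm:genus}(1) applies to $K_n$ with the upper sign and to $K_{-n}$ with the lower sign. This gives $G_++G_-+2n\omega d\le1-\omega$, so $c$ is a braid axis by (3). The converse follows from (3) and \eqref{eq:BT}.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{thm:examples}\
\begin{enumerate}
\item There is a coherent family with $\omega=4$ in which $K_0$ is trivial and $K_n$ is tight fibered for every $n\ge0$, but $c$ is not a braid axis.
\item There is a family with $\omega=0$ in which $K_n$ is strongly quasipositive for every $n<0$, while $K_0$ and $K_2$ are nontrivial and $\tau$--negative.
\item There are constants $\varepsilon>0$ and $\eta_0$ such that for each odd $r\geq 1$ there is a non-coherent family with $\omega=4$, $\eta\le\eta_0$ and $g(K_0)=3(r-1)/2$, in which $K_n$ is tight fibered whenever $-\varepsilon r\le n\le0$.
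\end{enumerate}
\end{theorem}

By (1) and its mirror, neither ``two'' in Theorems~\ref{thm:tight} and \ref{thm:tau} can be lowered to ``one'', even if the other is raised to ``infinitely many''. By (2), the hypothesis on $\omega$ in Theorem~\ref{thm:tau}(3) cannot be omitted. By (3), the infinite sets in (A) and (B) cannot be replaced by finite sets whose size depends only on $\omega$ and $\eta$. Moreover the linear dependence on the genus in \eqref{eq:window} has the correct order, and Theorem~\ref{thm:propagate} needs coherence. There is one case that we do not settle.

\begin{question}
Can $\omega\ge2$ be relaxed to $\omega\ge1$ in Theorem~\ref{thm:tau}(3)?
\end{question}

\subsection{Organization and notation}

Section~\ref{sec:floer} encodes the knot Floer homology of all the $K_n$ in one piece of linear algebra. From it we derive Theorem~\ref{thm:genus} in Section~\ref{sec:genus}, and Theorem~\ref{thm:propagate} and a criterion for coherence in Section~\ref{sec:coherent}. Theorems~\ref{thm:tight} and \ref{thm:tau} are proved in Section~\ref{sec:axes}, and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

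Closed and open tubular neighborhoods are written $N(\cdot)$ and $\nbhd(\cdot)$, and Floer homology has coefficients in $\F=\Z/2$. We put
\[g_k=g(K_k),\qquad a_k=g_k-k\mu,\qquad t_k=\tau(K_k)-k\mu,\qquad H_k(s)=\HFK(K_k,s+k\mu).\]
By \cite{OSg}, the largest and smallest $s$ with $H_k(s)\ne0$ are $a_k$ and $-g_k-k\mu$. Let $Z_+$ and $Z_-$ be the sets of $k$ for which $K_k$ is $\tau$--positive and $\tau$--negative. Thus $t_k$ is the top of the support of $H_k$ for $k\in Z_+$, and the bottom for $k\in Z_-$. Passing to the mirrored family $\{\overline{K_{-k}}\}$ replaces $Z_\pm$ by $-Z_\mp$. Results of \cite{BM0,BM,BT,CHS} are numbered as in the arXiv versions.

\section{Knot Floer homology of knots in twist families}\label{sec:floer}

In Sections~\ref{sec:floer}--\ref{sec:coherent} we assume $\omega>0$. Like Azarpendar \cite{Az}, we start from the bordered pairing theorem. We rearrange it into a mapping cone modeled on the surgery formula \cite{OSs}. The subspaces $I_y$ and $J_y$ below were suggested by the immersed curves of \cite{HRW}, although that theory is not used.

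\subsection{Ladders}

A \emph{ladder} consists of $\F$--vector spaces $A_y(s)$ and $B_y(s)=B_y(s+\omega)$ for $y,s\in\Z$, which vanish for $|y|$ large, and linear maps
\[v\colon A_y(s)\to B_y(s),\quad h\colon A_y(s)\to B_{y-1}(s),\quad \phi\colon A_y(s)\to A_y(s+\omega),\quad \psi\colon A_y(s+\omega)\to A_y(s)\]
satisfying
\begin{equation}\label{eq:ladder}
v\phi=v,\qquad h\phi=0,\qquad h\psi=h,\qquad v\psi=0 .
\end{equation}
We call $y$ the \emph{row}. A \emph{path} is a sequence $p=(p_y)_{y\in\Z}$ of integers in one residue class modulo $\omega$. We only compare paths in the same class, so we write $B_y$ for $B_y(p_y)$. A path determines the map
\[\Phi_p=v+h\colon\ \bigoplus_yA_y(p_y)\longrightarrow\bigoplus_yB_y .\]
The \emph{defect} of $p$ is $\dim\ker\Phi_p+\dim\coker\Phi_p$, and $p$ is \emph{null} if its defect is zero. The \emph{line} $\ell(s,k)$ of \emph{slope} $k$ is the path $y\mapsto s-k\omega y$. Finally, set
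\[I_y(p)=B_y\cap\Phi_p\Bigl(\bigoplus_{y'>y}A_{y'}(p_{y'})\Bigr),\qquad J_y(p)=B_y\cap\Phi_p\Bigl(\bigoplus_{y'\le y}A_{y'}(p_{y'})\Bigr).\]

\begin{lemma}\label{lem:flags}\
\begin{enumerate}
\item $B_y\cap\im\Phi_p=I_y(p)+J_y(p)$, and the sum is direct if $\Phi_p$ is injective.
\item If $(p_y,p_{y-1},\dots)\le(p'_y,p'_{y-1},\dots)$ lexicographically, then $J_y(p)\subset J_y(p')$. If $(p_{y+1},p_{y+2},\dots)\ge(p'_{y+1},p'_{y+2},\dots)$ lexicographically, then $I_y(p)\subset I_y(p')$.
\item If $p$ and $p'$ are null, $I_y(p)\subset I_y(p')$ and $J_y(p)\subset J_y(p')$, then both inclusions are equalities.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split an element of the source into its parts in rows $>y$ and in rows $\le y$. For (2), note that $J_y(p)=v(h^{-1}J_{y-1}(p))$, computed in $A_y(p_y)$. So it suffices to treat the case $p_y<p'_y$. There \eqref{eq:ladder} gives $J_y(p)\subset v(A_y(p_y))\subset v(\ker h|_{A_y(p'_y)})\subset J_y(p')$. The argument for $I_y$ is the same, using $\psi$. In (3), both pairs of subspaces are complementary in $B_y$ by (1).
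\end{proof}

\subsection{A mapping cone}

We use the torus algebra with the conventions of \cite[Chapter 11]{LOT}. Let $(\mathcal H,z,w)$ be an admissible doubly pointed bordered diagram for $K$ in the solid torus $V=S^3-\nbhd(c)$, with the parametrization used for satellites in \cite{LOT,Hom}. The module $M=\widehat{\mathit{CFA}}(\mathcal H,z)$ is bounded. It is homotopy equivalent to the module $M_0$ with one generator $a$ and operations $m(a,\rho_3,\rho_{23},\dots,\rho_{23},\rho_2)=a$. The type D structure $\mathbf D_k$ of the $k$--framed unknot exterior is
\[
\begin{array}{ll}
u_*\xrightarrow{\rho_3}b_{-1}\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}b_k\xleftarrow{\rho_1}u_*&(k<0),\\[2pt]
u_*\xrightarrow{\rho_{12}}u_*&(k=0),\\[2pt]
u_*\xrightarrow{\rho_{123}}u_{-1}\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}u_{-k}\xrightarrow{\rho_2}u_*\quad&(k>0).
\end{array}
\]
By the pairing theorem \cite[Theorems 11.19 and 11.21]{LOT}, the complex $M\boxtimes\mathbf D_k$, filtered by $w$, is $\widehat{\mathit{CF}}(S^3)$ with the filtration of $K_k$. Along a domain of the glued diagram that misses $z$, the Alexander grading drops by the multiplicity $n_w$.

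For a domain of $\mathcal H$ missing $z$, let $m_1,m_2,m_3$ be its multiplicities along $\rho_1,\rho_2,\rho_3$. The periodic domains are the multiples of a meridian disk of $V$, which has $(m_1,m_2,m_3)=(0,1,1)$. Orient $K$ so that this disk has $n_w=\omega$. Then there are integer-valued functions $X,Y$ on the generators of $M$, unique up to constants, such that every domain from $\mathbf x$ to $\mathbf y$ satisfies
\[X(\mathbf x)-X(\mathbf y)=n_w-\omega m_3,\qquad Y(\mathbf x)-Y(\mathbf y)=m_1 .\]

Consider the infinite type D structures
\[
\mathbf A\colon\ \cdots\xrightarrow{\rho_{23}}u_1\xrightarrow{\rho_{23}}u_0\xrightarrow{\rho_2}u_*\xrightarrow{\rho_{123}}u_{-1}\xrightarrow{\rho_{23}}u_{-2}\xrightarrow{\rho_{23}}\cdots,\qquad
\mathbf B\colon\ \cdots\xrightarrow{\rho_{23}}b_i\xrightarrow{\rho_{23}}b_{i-1}\xrightarrow{\rho_{23}}\cdots .
\]
Let $\sT b_i=b_{i+1}$, and define $v,h\colon\mathbf A\to\mathbf B$ and $\phi,\psi\colon\mathbf A\to\mathbf A$ by the table
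\[
\begin{array}{c|cccc}
 &v&h&\phi&\psi\\\hline
u_i\ (i\ge0)&b_i&0&u_{i+1}&0\\
u_*&\rho_3\otimes b_{-1}&\rho_1\otimes b_0&\rho_3\otimes u_0&\rho_1\otimes u_{-1}\\
u_i\ (i<0)&0&b_i&0&u_{i-1}.
\end{array}
\]
These are homomorphisms because $\rho_2\rho_3=\rho_{23}$, $\rho_1\rho_{23}=\rho_{123}$ and $\rho_2\rho_1=\rho_3\rho_2=0$. They satisfy
\begin{equation}\label{eq:relations}
v\phi=\sT v,\qquad h\phi=0,\qquad h\psi=\sT^{-1}h,\qquad v\psi=0 .
\end{equation}

Let $\cA=M\boxtimes\mathbf A$ and $\cB=M\boxtimes\mathbf B$, where we allow infinite sums in which the index $i$ is bounded above. We keep the same letters for the induced chain maps. Give the generators a level $F$ and a row $y$ by
\[F(\mathbf x\otimes u_i)=F(\mathbf x\otimes b_i)=X(\mathbf x)+\omega i,\qquad F(\mathbf x\otimes u_*)=X(\mathbf x),\]
with $y=Y(\mathbf x)+1$ on $\mathbf x\otimes u_i$ for $i<0$, and $y=Y(\mathbf x)$ otherwise. Each term of the differentials preserves $y$ and lowers $F$ by its $n_w\geq 0$. So $\cA=\bigoplus\cA_y$ and $\cB=\bigoplus\cB_y$ are finite sums of complexes with complete filtrations $\cF_s=\{F\le s\}$. The map $h$ lowers $y$ by one and the other maps preserve it. The maps $v,h,\phi,\psi,\sT$ have filtration degrees $0,0,\omega,-\omega,\omega$. The relations \eqref{eq:relations} hold up to the standard homotopies, which are built from the operations of $M$ and so are filtered.

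In $\mathbf A$ and $\mathbf B$, two generators are joined by at most one directed path, and the index never increases along it. Hence any $A_\infty$ morphism or homotopy induces a map of the completed tensor products, and we may compute unfiltered homology with $M_0$. Now $M_0\boxtimes\mathbf B=0$, and $M_0\boxtimes\mathbf A$ is spanned by $a\otimes u_*$. We obtain:
\begin{itemize}
\item $\cB$ is acyclic, and so is the subcomplex $\cA^-\subset\cA$ spanned by the $\mathbf x\otimes u_i$ with $i<0$;
\item $H_*(\cA)=\F$, on which $\phi$ is the identity and $\psi$ is zero.
\end{itemize}
We normalize $Y$ so that $H_*(\cA)$ lies in row $0$.

\begin{proposition}\label{prop:cone}
Let $C_k$ be the cone of $v+\sT^kh\colon\cA\to\cB$, filtered by $F+k\omega y$. For a suitable normalization of $X$ and every $k$, the complex $C_k$ is filtered homotopy equivalent to $\widehat{\mathit{CF}}(S^3)$ with the Alexander filtration of $K_k$ lowered by $k\mu$.
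\end{proposition}

\begin{proof}
In the cone of $v+\sT^kh\colon\mathbf A\to\mathbf B$, cancel the arrows $u_i\to b_i$ for $i\ge0$ and $u_i\to b_{i+k}$ for $i<\min(0,-k)$. No other arrow runs from a cancelled $u_i$ to $\mathbf B$. So each zigzag uses at most one cancelled arrow, and the cancellations can be made simultaneously. The only new arrow is $u_*\xrightarrow{\rho_{12}}u_*$ if $k=0$, and $u_{-k}\xrightarrow{\rho_2}u_*$ if $k>0$. The result is $\mathbf D_k$.

Give $u_*$ weight $0$, give $u_i$ weight $i+k$ for $i<0$, and give all other $u_i$ and $b_i$ weight $i$. Then
\[F+k\omega y=X+k\omega Y+\omega\cdot\text{weight}.\]
Every arrow of the cone lowers the weight by $m_3-km_1$, computed from its label. The same then holds in $\mathbf D_k$ and for the maps giving the equivalence, which therefore induces a filtered equivalence $C_k\simeq M\boxtimes\mathbf D_k$. The arrows of $\mathbf D_k$ generate the domains of its genus one diagram, so $F+k\omega y$ drops by $n_w$ along every glued domain. Thus it equals the Alexander grading plus a constant $c_k$. We must show that $c_k+k\mu$ is independent of $k$.

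First, $c_k$ is an affine function of $k$. Counting the generators of $M\boxtimes\mathbf D_k$ modulo $2$ gives
\[(1+t^\omega)\,t^{c_k}\Delta_{K_k}(t)=R(t,t^{k\omega}),\qquad R(t,r)=(1+t^\omega)\sum_{\mathbf x\in M\iota_0}t^{X(\mathbf x)}r^{Y(\mathbf x)}+(1+r)\sum_{\mathbf x\in M\iota_1}t^{X(\mathbf x)}r^{Y(\mathbf x)} .\]
The left side is nonzero modulo $2$ and symmetric about the exponent $c_k+\omega/2$. This symmetry for all large $k$ forces $R(t,r)=t^ir^jR(t^{-1},r^{-1})$ for some $i,j$. Hence $2c_k+\omega=i+jk\omega$ for every $k$.

Second, $\tau(K_k)+c_k$ is bounded. Choose a cycle $\alpha\in\cA_0$ generating $H_*(\cA)$, and chains $\beta\in\cB_0$, $\beta'\in\cB_{-1}$ with $\partial\beta=v\alpha$ and $\partial\beta'=h\alpha$. Then $\alpha+\beta+\sT^k\beta'$ generates $H_*(C_k)$, and its level does not depend on $k$. On the other hand, the $\cA_0$--component of any generating cycle generates $H_*(\cA)$. It therefore does not lie in $\cA^-$, and has level at least $\min X$.

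Finally, for $k\ge0$ the band moves in the proof of \cite[Proposition 2.2]{BM} give a cobordism of bounded genus from $K_k$ to $K_0\#T_{\omega,k\omega+1}$. So $\tau(K_k)-k\mu$ is bounded for $k\ge0$. The affine function $c_k+k\mu$ is then bounded for $k\geq0$, hence constant.
\end{proof}

\subsection{The two ladders of a twist family}

In what follows we identify the levels $s$ and $s+\omega$ of $\cB$ by means of $\sT$. The \emph{graded ladder} is
\[\widehat A_y(s)=H_*(\cF_s\cA_y/\cF_{s-1}\cA_y),\qquad \widehat B_y(s)=H_*(\cF_s\cB_y/\cF_{s-1}\cB_y).\]
By Proposition~\ref{prop:cone} and the exact sequence of a cone, the line $\ell(s,k)$ has defect $\dim H_k(s)$ in this ladder. From the table, $v\colon\widehat A_y(s)\to\widehat B_y$ is bijective for $s\gg0$, and $h\colon\widehat A_y(s)\to\widehat B_{y-1}$ is bijective for $s\ll0$.

The \emph{filtered ladder} has $A_y(s)=H_*(\cF_s\cA_y)$ and $B_y(s)=H_*(\cF_s\cB_y)$, except that we enlarge $B_0$ by one basis vector $\theta$. We add $\epsilon(\alpha)\theta$ to $v(\alpha)$ for $\alpha\in A_0(s)$, where $\epsilon\colon A_0(s)\to H_*(\cA)=\F$ is induced by inclusion. The relations \eqref{eq:ladder} persist because $\epsilon\phi=\epsilon$ and $\epsilon\psi=0$.

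We also use the $\Z/2$--grading of bordered Floer homology, which pairs to the Maslov grading modulo $2$ \cite{Pet}. Take $\rho_1,\rho_3$ even and $\rho_2$ odd. All generators of $\mathbf A$ and $\mathbf B$ may then be taken even, and all our maps are even. Normalize so that $H_*(\cA)$ and $\theta$ are even.

\begin{lemma}\label{lem:dictionary}
In the filtered ladder:
\begin{enumerate}
\item $\theta\in\im\Phi_{\ell(s,k)}$ if and only if $s\ge t_k$.
\item The line $\ell(s,k)$ is null for $s\ge a_k$, and $\ell(a_k-1,k)$ has defect $\dim H_k(a_k)$.
\item If $K_k$ is fibered and $k\in Z_+\cup Z_-$, then $\Phi_{\ell(a_k-1,k)}$ is injective on even elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi_{\ell(s,k)}=\Phi^0+\epsilon\theta$. There is an exact sequence $0\to\coker\Phi^0\to H_*(\cF_sC_k)\to\ker\Phi^0\to0$. The map $H_*(\cF_sC_k)\to H_*(C_k)=H_*(\cA)$ is the projection to $\ker\Phi^0$ followed by $\epsilon$. This gives (1). It also shows that the defect is $\dim H_*(\cF_sC_k)-1$ for $s\ge t_k$, and $\dim H_*(\cF_sC_k)+1$ otherwise. In both cases this is $\dim H_*(C_k/\cF_sC_k)$, which gives (2).

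For (3), let $s=a_k-1$. A nonzero even element of the kernel lifts to an even class of $H_*(\cF_sC_k)$ that dies in $H_*(C_k)$. That class is the boundary of an odd class of $H_*(C_k/\cF_sC_k)=H_k(a_k)$. But $H_k(a_k)$ has rank one and Maslov grading $0$ or $2g_k$.
\end{proof}

\begin{lemma}\label{lem:drop}
The sequence $t_k$ is non-increasing. For all $k<l$ and all $j$,
\[t_j\le\max\{t_k+\omega,\ a_l\}.\]
If $K_l$ is fibered and $l\in Z_+\cup Z_-$, then $a_l$ may be replaced by $a_l-1$.
\end{lemma}

\begin{proof}
Write $I(s,k)$ and $J(s,k)$ for the spaces $I_0$ and $J_0$ of $\ell(s,k)$. Both grow with $k$ by Lemma~\ref{lem:flags}(2), so $t_k$ is non-increasing.

Let $s_0=\max\{t_k,a_l-\omega\}$ and $s_r=s_0+r\omega$. For each $r\ge0$ write $\theta=\xi_r+\zeta_r$ with $\xi_r\in I(s_r,k)$ and $\zeta_r\in J(s_r,k)$. By Lemma~\ref{lem:flags},
\[\xi_r+\xi_{r+1}=\zeta_r+\zeta_{r+1}\in I(s_r,k)\cap J(s_{r+1},k)\subset I(s_{r+1},l)\cap J(s_{r+1},l)=0,\]
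since $\ell(s_{r+1},l)$ is null. Thus $\xi_0\in I(s_r,k)$ for every $r$, and taking $r$ large gives $\xi_0\in I(s_1,j)$. Also $\zeta_0\in J(s_0,k)\subset J(s_1,j)$. Hence $t_j\le s_1$. For the last assertion, use $a_l-1$ in the definition of $s_0$, choose $\xi_r$ and $\zeta_r$ even, and apply Lemma~\ref{lem:dictionary}(3).
\end{proof}

\section{Seifert genus and slice genus under twisting}\label{sec:genus}

In this section we prove Theorem~\ref{thm:genus}. Parts (1) and (2) come from the top row of the graded ladder.

Let $y^*$ be the largest $y$ for which some $\widehat A_y(s)$ is nonzero. Since $\cA_0$ is not acyclic, $y^*\ge0$. As $h$ is bijective for $s\ll0$, we have $\widehat B_y=0$ for $y\ge y^*$. Hence $\widehat A_{y^*}(s)=0$ for $s\gg0$, and there is a largest $s^*$ with $\widehat A_{y^*}(s^*)\ne0$. Call an integer $s$ \emph{active} if $\psi\colon\widehat A_{y^*}(s+\omega)\to\widehat A_{y^*}(s)$ is not bijective. For example, $s^*$ is active.

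\begin{proposition}\label{prop:top}
We have $y^*=d$ and $s^*=G_+$. For every active $s$ there is $n_s\in\Z\cup\{\pm\infty\}$ such that $H_k(f_s(k))\ne0$ for all $k\ne n_s$, where
\[f_s(k)=\begin{cases}s+k\omega d+\omega&\text{if }k<n_s,\\ s+k\omega d&\text{if }k>n_s.\end{cases}\]
If $d\ge1$, then each $f_s$ is strictly increasing, and at least two integers are active.
\end{proposition}

\begin{proof}
Let $s$ be active and $k<k'$. Let $p$ be the line of slope $k$ with $p_{y^*}=s+\omega$, and $p'$ the line of slope $k'$ with $p'_{y^*}=s$. Then $p_y\le p'_y$ for $y<y^*$. Suppose that both lines are null. Then $h$ is injective on $\widehat A_{y^*}(s+\omega)$ and on $\widehat A_{y^*}(s)$, with images $I_{y^*-1}(p)$ and $I_{y^*-1}(p')$. These images agree by Lemma~\ref{lem:flags}(2),(3). Since $h\psi=h$, the map $\psi$ is bijective, a contradiction. Therefore
\[H_k(s+\omega+k\omega y^*)\ne0\quad\text{or}\quad H_{k'}(s+k'\omega y^*)\ne0\qquad\text{whenever }k<k'.\]
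Let $n_s$ be the infimum of the $k$ for which the first group vanishes. This gives the assertion about $f_s$, with $y^*$ in place of $d$.

In particular $a_k\ge s^*+k\omega y^*$ for all but at most one $k$. Now let $k$ be large, and let $p$ be a line of slope $k$ with $p_{y^*}>s^*$. Then $\widehat A_{y^*}(p_{y^*})=0$, and $v$ is bijective in all lower rows. So $\Phi_p$ is triangular with bijective diagonal, and $p$ is null. Hence $a_k=s^*+k\omega y^*$ for large $k$. Comparing with \eqref{eq:BT} gives $y^*=d$ and $s^*=G_+$.

Let $d\ge1$. Then $f_s$ is strictly increasing, because $k<n_s<k'$ implies $k'-k\ge2$. The complex $\cA_d$ is acyclic, and so is the cone of $\psi\colon\cA_d\to\cA_d$. This cone has a complete filtration whose $s$th graded piece has nonzero homology exactly when $s$ is active. If only one $s$ were active, the cone would not be acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}(1) and (2)]
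Let $f=f_{s^*}$ and $n_*=n_{s^*}$. (If this is infinite, there is no exception.) For $k\ne n_*$ we have $a_k\ge f(k)\ge G_++k\omega d$. This is (1) for the upper sign, and the mirrored family gives the lower sign.

For $k>l$ different from $n_*$, we have $f(k)\le g_k-k\mu$ and $f(l)\ge-g_l-l\mu$. Subtracting,
\[g_k+g_l\ge(k-l)(\mu+\omega d)-\omega .\]
By \cite[Proposition 2.2]{BM}, $g_4(K_n)\le g_4(K_m)+|n-m|\mu+(\eta-\omega)/2$. These two inequalities give (2).
\end{proof}

For $|k|$ large, $K_k$ has a minimal genus Seifert surface $F_k$ that meets $c$ in exactly $\omega$ points. This is \cite[Theorem 4.6]{BT} unless $E$ is a cable space or $T^2\times I$. In those cases $K$ is a closed braid about $c$ and the statement is clear. The surface $F_k\cap E$ is incompressible. Indeed, by minimality a compressing curve would bound a disk in $F_k$. It has linking number zero with $c$, so that disk misses $c$.

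\begin{proof}[Proof of Theorem~\ref{thm:genus}(3)]
Fix a large $k$. Let $P=F_k\cap E$, and let $P'$ be $F_{-k}\cap E$ with reversed orientation. Then $[P]+[P']=2k\omega[D]$, and \eqref{eq:BT} gives
\[-\chi(P)-\chi(P')=2(G_++G_-+\omega-1)+2k\omega\,x([D]).\]
The triangle inequality for $x$ yields $G_++G_-\ge1-\omega$. If $c$ is a braid axis, then $d=0$, and the genus formula for positive and negative closed braids gives equality.

Conversely, suppose that $d=0$ and equality holds. Isotope $P$ and $P'$ so that their boundaries are straight on each torus of $\partial E$, and no circle of $P\cap P'$ is null-homotopic in $E$. This is possible since both are incompressible and $E$ is irreducible. Their oriented double curve sum $\Sigma$ then has no sphere components, and $\chi(\Sigma)=-2k\omega(\omega-1)$.

The boundary of $\Sigma$ consists of $2k\omega$ coherently oriented longitudes of $c$ and of coherently oriented meridians of $K$. A component with $j$ longitudes has $j\omega$ meridians, so its Euler characteristic is at most $-j(\omega-1)$. Equality must hold for every component. So each component is either a torus or a planar surface bounded by one longitude and $\omega$ meridians. We make two observations.
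\begin{enumerate}
\item[(a)] A loop that can be pushed off $P\cup P'$ is null-homologous in $E$, since $[P]$ and $[P']$ span $H_2(E,\partial E;\mathbb Q)$.
\item[(b)] If a simple closed curve on a planar component of $\Sigma$ is null-homologous in $E$, then it bounds a disk in $\Sigma$. Otherwise it would enclose some meridians and link $K$.
\end{enumerate}

Suppose that $P\cap P'$ contains circles. Cut $P$ along all of them, and take a circle in the frontier of a piece that meets $\partial E$. A copy of this circle lies on a component of $\Sigma$ with boundary. By (a) and (b) it is null-homotopic, a contradiction. So $P\cap P'$ consists of arcs, and $\Sigma$ contains no tori.

View $E-\nbhd(\Sigma)$ as a sutured manifold with sutures in $\partial E$. Each arc of $P\cap P'$ gives a product disk, and decomposing along all of them yields $W=E-\nbhd(P\cup P')$. The surfaces $R_\pm(W)$ are copies of $\Sigma$ cut along arcs. By (a) and (b), all their components are disks. Hence each component of $\partial W$ is a sphere with one suture. Such a sphere bounds a ball in $E$, and this ball is a component of $W$ because $\partial E\cup P\cup P'$ is connected. Thus $W$ is a product sutured manifold, and therefore so is $E-\nbhd(\Sigma)$.

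It follows that $E$ fibers with fiber a component of $\Sigma$. Adding meridian disks of $N(K)$ gives a fibration of $V$ by disks transverse to $K$. So $c$ is a braid axis.
\end{proof}

\section{Coherent twist families}\label{sec:coherent}

\subsection{Twisting further preserves positivity}

If the family is coherent, then $K$ is the closure in $V$ of a tangle $\kappa$ with $\omega$ upward strands. Let $\delta=\sigma_1\cdots\sigma_{\omega-1}$, so that $\delta^\omega$ is the full twist and $K_k$ is the closure of $\kappa\delta^{k\omega}$. Let $\bar\kappa$ be the reflection of $\kappa$ in a level disk, oriented upward. Then $\kappa\bar\kappa$ is concordant to the trivial braid.

For $k>l$, we can pass by $2(\omega-1)$ band moves from $K_k\#(-K_l)$ to the closure of $\kappa\bar\kappa\delta^{(k-l)\omega+1}$, where $-K_l$ is the concordance inverse. This closure is concordant to $T_{\omega,(k-l)\omega+1}$. As in Van Cott's work \cite{VC}, it follows that
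\begin{equation}\label{eq:VC}
t_l\le t_k+\omega-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:propagate}]
We work in the filtered ladder. Since $y^*=d=0$ and the filtration is complete, $A_y(s)=0$ for $y\ge1$. So $\Phi_p$ depends only on the $p_y$ with $y\le0$. Put $a=a_{n'}=t_{n'}$. By \eqref{eq:VC}, $a_n=t_n\le a-1+\omega$.

\smallskip\noindent
\textbf{Step 1.} \emph{If $s\ge a-1$ and $y\le-1$, then $J_y(\ell(s,n'))=J_y(\ell(s+\omega,n'))$.}

The line $p=\ell(s+\omega,n')$ is null. Let $q$ be the line of slope $n$ with $q_{y+1}=p_{y+1}$. Since $y+1\le0$, we have $q_0\ge s+\omega\ge a_n$, so $q$ is null too. In rows $>y$ we have $q\ge p$, and in rows $\le y$ we have $q\le p-\omega$. Hence
\[I_y(q)\subset I_y(p),\qquad J_y(q)\subset J_y(\ell(s,n'))\subset J_y(p).\]
Lemma~\ref{lem:flags}(3) makes these inclusions equalities.

\smallskip\noindent
\textbf{Step 2.} \emph{Let $s\ge a-1$ and $y\le-1$. Suppose that a path $p$ agrees with $\ell(s,n')$ in the rows $\le y$, and let $p'$ be obtained by adding $\omega$ in these rows. Then the defect of $p'$ is at most that of $p$, and $\theta\in\im\Phi_{p'}$ if and only if $\theta\in\im\Phi_p$.}

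By Step 1, the two paths induce the same map
\[\Psi\colon\bigoplus_{y'>y}A_{y'}(p_{y'})\longrightarrow B_y/J_y\oplus\bigoplus_{y'>y}B_{y'} .\]
By the definition of $J_y$, for either path the natural map $\ker\Phi\to\ker\Psi$ is surjective and the natural map $\coker\Psi\to\coker\Phi$ is injective. This proves the statement about $\theta$. In the rows $\le y$, the path $p'$ agrees with a null line. So the restriction of $\Phi_{p'}$ to these rows is injective, and its image projects onto $\bigoplus_{y'<y}B_{y'}$. Thus both natural maps are bijective for $p'$, which proves the statement about defects.

\smallskip
Now let $k>n'$ and $s\ge a-1$. Starting from $\ell(s,n')$, apply Step 2 with $y=-1$ a total of $k-n'$ times, then equally often with $y=-2$, and so on. After finitely many moves we reach $\ell(s,k)$ in every row where the ladder is nonzero. Lemma~\ref{lem:dictionary} gives $a_k\le a$ from the values $s\ge a$, and $t_k\ge a$ from $s=a-1$. Hence $t_k=a_k=a$, and $K_k$ is $\tau$--positive. The value $s=a-1$ also gives $\dim H_k(a_k)\le\dim H_{n'}(a_{n'})$. If $K_{n'}$ is fibered, then both dimensions are one, and $K_k$ is fibered by \cite{Ni}.
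\end{proof}

\subsection{Four knots force coherence}

We use a theorem of Mathieu \cite{Mat} and Kouno--Motegi--Shibuya \cite{KMS}: if $\eta\ge2$ and $K_n$ is trivial for two integers $n$, then $K$ is a $2$--cable of the core of $V$. In particular, a non-coherent family has at most one trivial member.

\begin{proposition}\label{prop:coherent}
Let $n<n'$ lie in $Z_+$ and $m<m'$ lie in $Z_-$. Suppose that $m'\le n$, or that $\omega\ge2$, or that all four knots are fibered. Then the family is coherent.
\end{proposition}

\begin{proof}
Suppose that $d\ge1$, and let $s$ be active. We first claim that
\begin{equation}\label{eq:forward}
p\in Z_+,\quad q\in Z_-,\quad q<p\qquad\Longrightarrow\qquad n_s\in\{p,q\}.
\end{equation}
Otherwise $f_s(p)\le t_p\le t_q\le f_s(q)$, although $f_s$ is strictly increasing. If $m'\le n$, then \eqref{eq:forward} applies to the pairs $(n',m)$, $(n,m)$ and $(n',m')$, which have no element in common. So we may assume that $n<m'$, and that $\omega\ge2$ or the four knots are fibered.

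Call $(p,q)\in Z_+\times Z_-$ \emph{reversed} if $p<q$. Call a reversed pair \emph{steep} if
\[t_p-t_q=g_p+g_q+(q-p)\mu>\omega .\]
For a steep pair and $l>q$, Lemma~\ref{lem:drop} gives $a_l\ge t_p>t_l$. Together with the mirror statement, this says
\begin{align}
l>q\quad&\Longrightarrow\quad l\notin Z_+\ \text{ and }\ g_l\ge g_p+(l-p)\mu,\label{eq:S1}\\
l<p\quad&\Longrightarrow\quad l\notin Z_-\ \text{ and }\ g_l\ge g_q+(q-l)\mu.\label{eq:S2}
\end{align}
The inequalities are strict if $K_l$ is fibered and $l\in Z_+\cup Z_-$. Since at most one member is trivial, a reversed pair that is not steep has $g_p+g_q=1$, and either $\omega=1$, or $\omega=2$ and $q=p+1$.

\smallskip\noindent
\textbf{Case 1.} \emph{Every reversed pair in $\{n,n'\}\times\{m,m'\}$ is steep.}

The pair $(n,m')$ shows that $n'\le m'$ and $n\le m$. If $n=m$, then $K_n$ is trivial, so $n'\ne m'$. Then $(n',m')$ is reversed and $l=m$ violates \eqref{eq:S2}. Hence $n<m$, and by symmetry $n'<m'$. Apply \eqref{eq:S1} to $(n,m)$ with $l=m'$, and \eqref{eq:S2} to $(n',m')$ with $l=n$:
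\[g_{m'}\ge g_n+(m'-n)\mu,\qquad g_n\ge g_{m'}+(m'-n)\mu .\]
This is impossible, because $\mu>0$ or the inequalities are strict.

\smallskip\noindent
\textbf{Case 2.} \emph{Some reversed pair $(p,q)$ in $\{n,n'\}\times\{m,m'\}$ is not steep.}

After mirroring and reindexing, we may assume that $p=0$, that $K_0$ is trivial, and that $g_q=1$. Let $k$ be the other element of $\{n,n'\}$, so that $K_k$ is nontrivial.

Suppose that $k>0$. If $\omega=1$, then $g_k=t_k\le t_0=0$, which is absurd. If $\omega=2$, then $k>q=1$ and $0,1\in Z_-$. By \eqref{eq:forward}, $n_s=k$ for every active $s$. Then $H_0(s+\omega)\ne0$, so $s=-\omega$. This contradicts the existence of two active integers.

So $k<0$, and $(k,0)$ is reversed. If it were steep, we would have $1\ge a_q\ge t_k>\omega$. Hence it is not steep, and $g_k=1$. If $\omega=2$, then $k=-1$, and $H_{-1},H_0,H_1$ are supported in $[0,2]$, $\{0\}$, $[-2,0]$ respectively. No $f_s$ can then be strictly increasing, since it is defined at two of $-1,0,1$.

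If $\omega=1$, then $K_k$ and $K_q$ are fibered of genus one with $\tau\neq0$, so they are trefoils. Symmetrize $\Delta_{K\cup c}(t,r)=\sum c_{ij}t^ir^j$. The Torres formula gives $\Delta_{K_l}(t)=\Delta_{K\cup c}(t,t^l)$ and $\Delta_{K\cup c}(1,r)=1$; see \cite[\S2]{BM0}. Therefore $\sum c_{ij}j^2=0$, and $\Delta''_{K_l}(1)=\sum c_{ij}(i+lj)^2$ is affine in $l$. But its values at $k<0<q$ are $2,0,2$, a contradiction.
\end{proof}

\section{Murasugi sums and braid axes}\label{sec:axes}

\subsection{Surfaces spanning tangles}

For an oriented link, $\tau$ denotes the invariant $\tau_{\rm top}$ as in \cite{CHS}. A Seifert surface $R$ satisfies $2\tau(\partial R)\le|\partial R|-\chi(R)$, and we call $R$ \emph{sharp} if equality holds. This depends only on $\partial R$ and $\chi(R)$. Sharp surfaces maximize $\chi$, and quasipositive surfaces are sharp. A Murasugi sum maximizes $\chi$ exactly when its summands do \cite{Ga3}, so the theorem of Cheng, Hedden and Sarkar can be stated as follows.

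\begin{theorem}[{\cite[Theorem 1.2]{CHS}}]\label{thm:CHS}
A Murasugi sum of two Seifert surfaces is sharp if and only if both summands are sharp.
\end{theorem}

Let $\omega\geq2$, let $\DD\subset\mathbb C$ be the unit disk, and let $\Lambda=\{\zeta:\zeta^\omega\in[\frac12,1]\}$, a union of $\omega$ radial arcs. A \emph{tangle surface} is a compact oriented surface $S\subset\DD\times[0,1]$, without closed components, that agrees with $\Lambda\times[0,1]$ along $\partial(\DD\times[0,1])$. The rest of $\partial S$ is a tangle $\kappa(S)$. Tangle surfaces are multiplied by stacking. Gluing top to bottom to form $V$, and adding $\omega$ meridian disks of $N(c)$, turns $S$ into a Seifert surface $\widehat S$ for the closure of $\kappa(S)$. We have
\[\chi(\widehat S)=\chi(S),\qquad\chi(S_1S_2)=\chi(S_1)+\chi(S_2)-\omega .\]
A positive braid word $\gamma$ gives a tangle surface, also written $\gamma$, by attaching one band to $\Lambda\times[0,1]$ for each letter. For the braid $\delta$, which is rotation through $2\pi/\omega$, we use the disk
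\[\bigl\{(\zeta,\lambda):\ \zeta^\omega-\tfrac12e^{2\pi i\lambda}\in[0,\infty)\bigr\},\]
straightened near $\partial\DD\times[0,1]$. Call $S$ \emph{good} if $\widehat{S\delta}$ is sharp. Positive braid words and positive powers of $\delta$ are good.

\begin{lemma}\label{lem:monoid}
$S_1S_2$ is good if and only if $S_1$ and $S_2$ are good.
\end{lemma}

\begin{proof}
Let $R=\widehat{S_1S_2\delta}$. Take the level disk between $S_1$ and $S_2$, and the level disk $\lambda=\frac12$ of $\delta$. Extend both radially to $c$ to form a sphere $\Pi$. The second disk meets $R$ in the star $\{\zeta^\omega\in[-\frac12,1]\}$, which has $2\omega$ legs. Half of the legs end on $\partial R$. The others continue across $N(c)$ and along $\Lambda$, and then end on $\partial R$. So $\Pi\cap R$ is a properly embedded star, and $R$ is transverse to $\Pi$ except at its center.

Flatten a neighborhood of the star in $R$ onto $\Pi$. It becomes a polygon to which the rest of $R$ is attached along $2\omega$ sides, alternately from the two sides of $\Pi$. Hence $R$ is a Murasugi sum of surfaces $R_1$ and $R_2$, where $R_i$ depends only on $S_i$. If $S_2$ is replaced by $\Lambda\times[0,1]$, then the part on that side of $\Pi$ consists of $\omega$ disks, each attached along one side of the polygon. So $R_1$ is isotopic to $\widehat{S_1\delta}$, and likewise $R_2$ is isotopic to $\widehat{S_2\delta}$. Now apply Theorem~\ref{thm:CHS}.
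\end{proof}

\begin{lemma}\label{lem:position}
In a coherent family, let $F_k$ be a minimal genus Seifert surface for $K_k$ that meets $c$ in $\omega$ points. Then up to isotopy $F_k=\widehat S$, where $\kappa(S)=\beta\kappa\delta^{k\omega}\beta^{-1}$ for some braid $\beta$.
\end{lemma}

\begin{proof}
Take $D$ with $\omega$ punctures, and make $\partial D$ and $\partial(F_k\cap E)$ meet minimally. They meet in $\omega$ points of equal sign on each torus of $\partial E$. So $F_k\cap D$ contains $\omega$ arcs, one from each puncture to $\partial N(c)$. These cut $D$ into a disk, so any circles of intersection can be removed by incompressibility. A diffeomorphism of $\DD$ carries the arcs to $\Lambda$, and applying it in every level conjugates the tangle by a braid. Finally, make the curves $F_k\cap\partial V$ vertical and cut along $D$.
\end{proof}

\subsection{Proofs of the main theorems}

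The idea of joining $\kappa$ to $\bar\kappa$ by Murasugi sums, and comparing the result with a torus knot, is taken from the proof of \cite[Theorem 1.8]{BM}. Here it is used only to compute a genus.

\begin{proposition}\label{prop:double}
Suppose that the family is coherent, that $\omega>0$, and that $Z_+$ and $Z_-$ each have at least two elements. Then $c$ is a braid axis of $K$.
\end{proposition}

\begin{proof}
If $\omega=1$, then $c$ is a meridian and $K_k=K$ for all $k$. So $K$ is trivial and $K\cup c$ is the Hopf link.

Let $\omega\ge2$. By Theorem~\ref{thm:propagate} and its mirror, $k\in Z_+$ and $-k\in Z_-$ for all large $k$. Fix a large $k$, and write $F_k=\widehat S$ as in Lemma~\ref{lem:position}. The surface $\widehat{S\delta^\omega}$ spans $K_{k+1}$ and has genus $g_k+\mu=g_{k+1}=\tau(K_{k+1})$. So $S\delta^{\omega-1}$ is good, and $S$ is good by Lemma~\ref{lem:monoid}. In the same way, the mirrored family provides a good surface $S'$ with $\chi(S')=1-2g_{-k}$ and $\kappa(S')=\beta'\bar\kappa\delta^{k\omega}\beta'^{-1}$.

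For large $r$, the braids $\gamma=\beta\beta'^{-1}\delta^{r\omega}$ and $\gamma'=\beta'\beta^{-1}\delta^{r\omega}$ are represented by positive words, of total length $4r\mu$. By Lemma~\ref{lem:monoid}, the closure $R$ of $S\gamma S'\gamma'\delta$ is sharp. The full twist commutes with every tangle, so $\partial R$ is the closure of $\beta\kappa\bar\kappa\beta^{-1}\delta^{(2k+2r)\omega+1}$. This knot is concordant to $T_{\omega,(2k+2r)\omega+1}$. Therefore
\[(2k+2r)\mu=\tau(\partial R)=\tfrac12(1-\chi(R))=g_k+g_{-k}+2r\mu+\omega-1 .\]
By \eqref{eq:BT} this says $G_++G_-=1-\omega$. So $c$ is a braid axis by Theorem~\ref{thm:genus}(3).
\end{proof}

If $c$ is a braid axis, then $K_n$ and $\overline{K_{-n}}$ are closed positive braids for large $n$, and hence are tight fibered. Thus (1) implies (2) in Theorem~\ref{thm:tau}, and the condition in Theorem~\ref{thm:tight} is necessary. Likewise (1) implies (3), except for the Hopf link, the only braid axis with $\omega=1$. \emph{For the implication from (1) to (3), that trivial case is understood to be excluded.}

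Now let $\omega=0$ and suppose that $c$ is not split from $K$. The family is non-coherent, so it has at most one trivial member. Also $\tau(K_k)$ is non-increasing by \cite[Theorem 1.1]{OS4}, since $K_{k+1}\#(-K_k)$ bounds a null-homologous disk in a punctured $\overline{\mathbb{CP}}{}^2$.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Assume (2) or (3). If $\omega>0$, then Propositions~\ref{prop:coherent} and \ref{prop:double} give (1). If $\omega=0$ in (2), then $g_{n'}=\tau(K_{n'})\le\tau(K_m)=-g_m$. This gives two trivial members, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $\omega>0$, apply Propositions~\ref{prop:coherent} and \ref{prop:double}. Suppose that $\omega=0$. By \cite[Theorem 3.1]{BM0}, there are at most three integers $k$ for which $K_k$ or $\overline{K_k}$ is tight fibered. So the two given pairs share an element, say $0$, and $K_0$ is trivial. The other two knots are nontrivial and have $\tau$ of opposite signs, so their indices $k$ and $l$ have opposite signs.

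Choose a Seifert surface for $K$ that misses $c$. Twisting $j$ times changes its Seifert matrix by $j$ times a fixed symmetric matrix of rank at most one. So the normalized Alexander polynomial is $\Delta_{K_j}=1+jQ$ for a fixed Laurent polynomial $Q$. The leading coefficients of $\Delta_{K_k}$ and $\Delta_{K_l}$ then have opposite signs. But both equal $+1$, because the top knot Floer groups have rank one and even Maslov grading. This contradiction finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Two of the examples in Theorem~\ref{thm:examples} come from the $4$--braids
\[\beta_j=\sigma_1\sigma_2^{\,j+1}\sigma_3\sigma_2^{-j}\qquad(j\ge0),\]
whose closures are trivial. Morton used braids of this form, and the lifts of their axes to branched covers, in \cite{Mo1}. He showed in \cite{Mo2} that a Stallings braid need not be exchangeable.

Let $c$ be the closure of $\beta_j$ and let $K$ be its axis, so that $\omega=4$. By \cite{Mo2}, $\Delta_{K\cup c}$ is the characteristic polynomial of the reduced Burau matrix. Let $u$ and $-q$ be the variables of $K$ and $c$, and put $[j]=1+q+\dots+q^{j-1}$. Multiplying the matrices gives
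\begin{equation}\label{eq:burau}
\Delta_{K\cup c}\doteq1-\operatorname{tr}_j(q)\,u+q^3\operatorname{tr}_j(q^{-1})\,u^2-q^3u^3,\qquad \operatorname{tr}_j(q)=q-q^{2-j}[j][j+1].
\end{equation}
Let $\alpha_0\in H_2(E,\partial E)$ be the class of the punctured disk spanning $K$, and let $\alpha_b=\alpha_0+b[D]$. A Seifert surface for $K_n$ represents $\alpha_{4n}$. The class $\alpha_0$ lies in an open fibered cone \cite{Th}, on which $x$ equals the Alexander norm \cite{Mc}. Near $\alpha_0$ the Alexander norm is determined by the monomials $1$ and $q^3u^3$, so it does not depend on $j$. For $j=0$ we have $K_n=T_{4,4n+1}$, which fixes the sign in
\begin{equation}\label{eq:norm}
x(\alpha_b)=3+3b\qquad\text{for }|b|\text{ small}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Take $j=2$. The braid $\beta_2$ is conjugate to $(\sigma_1\sigma_2\sigma_1^{-1})\,\sigma_2\,(\sigma_2\sigma_3\sigma_2^{-1})$, a product of three positive embedded bands. So $c$ bounds a disk meeting $K$ in four points, and the family is coherent. The coefficient of the highest power of $q$ in \eqref{eq:burau} is $u-u^2-u^3$. It would be a monomial if $c$ were a braid axis of $K$, so $c$ is not one.

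Since $x([D])=3$, convexity extends \eqref{eq:norm} to all $b\ge0$. Thus $[D]$ lies in the closure of the fibered cone, and $\alpha_b$ lies in its interior for $b\ge0$. For $n\ge0$, the fibration in the class $\alpha_{4n}$ extends over the surgery solid torus. So $K_n$ is fibered.

By Lemma~\ref{lem:position}, the disk spanning $K$ is $\widehat S$ for a tangle surface $S$ with $\chi(S)=1$. Adding a trivial strip near $\partial\DD$ gives a tangle surface $S^+$ on five strands. With $\gamma=\sigma_4\sigma_3\sigma_2\sigma_1$ and the five-strand $\delta$, the last strand of $\gamma\delta$ encircles the others. So $\widehat{S^+\gamma\delta}$ spans a link isotopic to $K\cup c$, and it has $\chi=2-8=-6$. The same construction with the roles of $K$ and $c$ exchanged gives a quasipositive surface for $K\cup c$ with five disks and eleven bands. Hence $\widehat{S^+\gamma\delta}$ is sharp, and $S^+$ is good by Lemma~\ref{lem:monoid}.

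The surfaces $\widehat{S^+\delta}$ and $\widehat{S\delta}$ have equal Euler characteristics, and their boundaries differ by a Markov move. So $S$ is good. By Lemma~\ref{lem:monoid}, the surface $\widehat{S\delta^{4n}}$ is sharp for $n\ge1$. Thus $K_n$ is $\tau$--positive, and so it is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Identify the contact manifold $J^1(S^1)$ with a standardly embedded open solid torus in $S^3$. In a small ball, take a Legendrian spine $\Gamma$ of the fiber surface of the negative trefoil, whose ribbon differs from that surface only by full twists in the two bands. Stabilizing an edge lowers its contact framing by one. The Legendrian Whitehead pattern has $tb=1$ and is unknotted in $S^3$. Placing a copy above the rest of the front and summing it to an edge raises the contact framing by two. Neither operation changes the smooth isotopy class of $\Gamma$ in $S^3$. So there is a Legendrian graph in $J^1(S^1)$ whose ribbon $R$ is isotopic in $S^3$ to the fiber of the negative trefoil.

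Let $\{J_n\}$ be the twist knots obtained from the Whitehead link, indexed so that $J_{-1}$ is the positive trefoil, $J_0$ is trivial and $J_2$ is the stevedore knot. Let $K_n$ be the untwisted satellite of $J_n$ with pattern $\partial R$. Since the Whitehead link has linking number zero, $\{K_n\}$ is a twist family with $\omega=0$, and $g(K_n)\le1$.

For $n<0$, the knot $J_n$ is positive of genus one, so it has a Legendrian representative with $tb=0$. In a standard neighborhood of this representative, $R$ is the ribbon of a Legendrian graph in $S^3$. It is therefore quasipositive \cite{BI}, and $K_n$ is strongly quasipositive. The knot $K_0$ is the negative trefoil, and $K_2$ is concordant to $K_0$ because $J_2$ is slice. So both have $\tau=-1$ and genus one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(3)]
Take $j=3$. The powers of $q$ in \eqref{eq:burau} range from $-1$ to $4$, so $x([D])\ge5$ by \cite{Mc}. Let $\eta_0$ be the wrapping number of $K$ about $c$. Choose $\varepsilon>0$ so that $\alpha_b$ is in the fibered cone, and \eqref{eq:norm} holds, for $|b|\le4\varepsilon$.

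For odd $r$, let $\widetilde K\cup\tilde c$ be the preimage of $K\cup c$ in the $r$--fold cyclic cover $S^3\to S^3$ branched over $c$. Then $\widetilde K$ is a knot. Disks spanning $c$ lift, so $\widetilde K$ has winding number $4$ and wrapping number at most $\eta_0$ about the unknot $\tilde c$. The class $[D]$ pulls back to $r[\widetilde D]$, and the Thurston norm is multiplicative under finite covers \cite[Corollary 6.13]{Ga1}. So $x([\widetilde D])\ge5$, and $\{\widetilde K_n\}$ is not coherent.

A Seifert surface for $\widetilde K_n$ represents the pullback of $\alpha_{4n/r}$. For $|n|\le\varepsilon r$ this class is fibered and has norm $3r+12n$. Hence $\widetilde K_n$ is fibered of genus $3(r-1)/2+6n$. As $\mu=6$, this means that $a_n=a_0$ in the family $\{\widetilde K_n\}$.

The monodromy of $\widetilde K_0$ is the lift of $\beta_3$, which is a product of three positive half twists. Each half twist lifts to a product of positive Dehn twists \cite{HKP}. So $\widetilde K_0$ is tight, and $t_0=a_0$. For $-\varepsilon r\le n\le0$, Lemma~\ref{lem:drop} gives $t_n\ge t_0=a_n$. Thus $\widetilde K_n$ is $\tau$--positive, and so it is tight.
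\end{proof}

\end{document}
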